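# SPECTRAL VERSUS LOCAL BOUNDARY CONDITIONS IN ONE-LOOP QUANTUM COSMOLOGY: WHEN DO THE VALUES OF ζ(0) AGREE?

Claude

*Autonomous unpublished manuscript*

**Abstract**

D'Eath and Esposito found that a massless spin-½ field on the flat four-ball has $\zeta(0)=11/360$ for both spectral and local boundary conditions, and asked how general this agreement is. We answer the question in every dimension $n\ge3$. On any compact spin manifold with boundary, the difference of the two values is a non-commutative residue which compares the spectral projection with the projection onto classical boundary data. It vanishes when the metric is conformally a product to order $\lceil n/2\rceil$ at the boundary, and this order cannot be lowered. Its second variation about a round boundary is obtained in closed form for all $n$. It follows that, in flat space of any dimension, no domain near a ball has the agreement unless it is itself a ball. In four dimensions the ball is the only convex domain that has it.

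## I. INTRODUCTION

The number $\zeta(0)$ governs the scaling of the one-loop Hartle-Hawking amplitude. D'Eath and Esposito$^{1,2}$ computed it for a massless spin-½ field inside a three-sphere in flat four-space, with local conditions and with the spectral conditions of Atiyah, Patodi and Singer.$^{3}$ Both calculations gave $11/360$. Ref. 1 closes by asking whether this depends on the symmetry of the example.

The agreement was later found on spherical caps$^{4}$ and on balls of other dimensions,$^{5}$ and conformal invariance was suggested as its cause.$^{5,6}$ Product collars are covered by the work of Grubb and Seeley.$^{7}$ For general geometries, Grubb$^{8}$ proved that the zeta-function is regular at zero, and that its value there is stable under changes of the boundary projection of order $-n$. The spectral heat coefficients were computed through $a_3$ in Ref. 9. These results do not decide the question, which concerns $a_n$ in dimension $n$.

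Let $M$ be a compact connected Riemannian spin manifold of dimension $n=d+1\ge3$, with smooth boundary $\Sigma\neq\emptyset$. Near $\Sigma$ the metric is $dr^2+h_r$, where $r$ is the inward distance. The field is a pair $(\psi^+,\psi^-)$, consisting of the two chiralities for even $n$ and of two ordinary spinors for odd $n$. Each has $N=2^{\lfloor d/2\rfloor}$ components. After parallel transport along the normals, Clifford multiplication by the normal, and passage to half-densities, the two halves of the Dirac operator $D$ become$^{10}$
$$D^\pm=\pm\partial_r+A_r ,\tag{1.1}$$
where $A_r$ is the intrinsic Dirac operator of $h_r$. Let $P$ project onto the positive eigenspaces of $A=A_0$. The spectral and local conditions on $\Sigma$ are, respectively,
$$P\psi^+=0,\qquad(1-P)\psi^-=0,\tag{1.2}$$
$$\psi^-=\pm\psi^+ .\tag{1.3}$$
Both are elliptic and self-adjoint.$^{11}$ We set
$$Z=\tfrac12\left[\zeta_{D^2}(0)+\dim\ker D\right],\qquad \Delta=Z_{\rm spectral}-Z_{\rm local}.\tag{1.4}$$
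The factor ½ gives the normalization of Ref. 1, whose result is then $\Delta=0$ on the four-ball.

Let $C$ be the orthogonal projection onto the closure of the space of boundary values of solutions of $D^+u=0$ (the Calderón projection). For a classical pseudodifferential operator $X$ on $\Sigma$, let
$${\rm res}\,X=(2\pi)^{-d}\int_\Sigma\int_{|\xi|=1}{\rm tr}\,x_{-d}$$
be the Guillemin-Wodzicki residue, where $x_{-d}$ is the part of the symbol of degree $-d$. The residue vanishes on commutators.$^{12}$ Our results are as follows.

**(A) General formula.** The operator $P-C$ has order $-1$, and
$$\Delta=-\tfrac14\,{\rm res}\log\left[1-(P-C)^2\right]=\sum_{1\le k\le d/2}\frac{{\rm res}\,(P-C)^{2k}}{4k}.\tag{1.5}$$

**(B) The sharp order of contact.** Suppose that $h_r=h_0+O(r^q)$, possibly after a conformal rescaling which equals 1 on $\Sigma$. Put $\sigma_i=\partial_r^ih_r|_{r=0}$, and let a hat denote the trace-free part. Then
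$$\Delta=\begin{cases}0,& n\le2q,\\[2pt] c_d\int_\Sigma|\hat\sigma_q|^2,& n=2q+1,\\[2pt] 2c_d\int_\Sigma\langle\hat\sigma_q,\hat\sigma_{q+1}\rangle,& n=2q+2\ge6,\end{cases}\qquad c_d=\frac{N\,{\rm vol}(S^{d-1})}{64(d+2)(4\pi)^d}.\tag{1.6}$$
For even $n$ one also has $\Delta=0$ whenever $\sigma_1=\sigma_3=\dots=\sigma_{n-3}=0$.

**(C) Rigidity of the ball.** Consider a geodesic ball in $\mathbb R^n$ or $S^n$, excluding the hemisphere when $n$ is even. There is a $C^k$-neighbourhood of it, with $k$ depending only on $n$, in which $\Delta$ vanishes only on geodesic balls and otherwise has a fixed sign. In $\mathbb R^n$ the sign is $(-1)^{\lceil n/2\rceil}$.

Moreover, every smooth compact convex domain in $\mathbb R^4$, $S^4$ or $H^4$ satisfies
$$\Delta\ge\frac1{2240\pi^2}\int_\Sigma H\,|\hat L|^2 ,\tag{1.7}$$
and $\Delta=0$ only for geodesic balls. Here $L=-\frac12h_r^{-1}\partial_rh_r$ is the extrinsic curvature and $H={\rm tr}\,L$.

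Section II reduces both eigenvalue problems to the boundary, and Sec. III derives (A) from a large-mass expansion. The residue is evaluated for curved backgrounds in Sec. IV, which gives (B). Section V contains the calculation for a perturbed sphere, and (C) is deduced in Sec. VI. Section VII contains some comments.

## II. REDUCTION OF THE EIGENVALUE PROBLEMS TO THE BOUNDARY

We compare each problem with the Dirichlet problem for $D^2+m^2$. This device comes from the theory of determinants,$^{13}$ and has been applied to values of $\zeta(0)$ by Kirsten and Lee.$^{14}$

Conditions (1.3) and (1.2) say that $\psi|_\Sigma$ lies in the range of the respective isometries
$$J_0\varphi=2^{-1/2}(\varphi,\pm\varphi),\qquad J_1\varphi=\big((1-P)\varphi,\,P\varphi\big).\tag{2.1}$$
Call the corresponding Dirac operators $D_0$ and $D_1$. Then $D_i^2$ is the operator of the quadratic form $\|D\psi\|^2$ on the $H^1$ fields obeying the boundary condition.

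The Dirichlet problem for $D^2+m^2$ is uniquely solvable for $m\ge0$, by unique continuation when $m=0$. Let $W(m)$ send boundary data to the solution, and define $\Lambda(m)=\Lambda^+\oplus\Lambda^-$ by
$$\langle\Lambda\varphi,\varphi\rangle=\|DW\varphi\|^2+m^2\|W\varphi\|^2 .\tag{2.2}$$
Green's formula
$$(D^+u,v)_M-(u,D^-v)_M=-\langle u,v\rangle_\Sigma\tag{2.3}$$
gives $\Lambda^\pm\varphi=\mp D^\pm W\varphi|_\Sigma$. Since $W\varphi$ minimizes the right-hand side of Eq. (2.2), we also have $\partial_m\Lambda=2mW^*W$.

We use the standard fact that Dirichlet-to-Neumann operators, and hence $\Lambda^\pm$, are classical of order one with parameter (Ref. 8, Lemma 2.3; Ref. 13). That is, their symbols are polyhomogeneous in $(\xi,m)$ jointly and smooth for $(\xi,m)\ne0$. The leading symbols are
$$\rho\mp a(\xi),\qquad\rho=(|\xi|^2+m^2)^{1/2},\tag{2.4}$$
where $a(\xi)$ is the leading symbol of $A$. Define $B_i=J_i^*\Lambda J_i$, so that
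$$B_0=\tfrac12(\Lambda^++\Lambda^-),\qquad B_1=(1-P)\Lambda^+(1-P)+P\Lambda^-P .\tag{2.5}$$

For $m>0$ the form domain of $D_i^2+m^2$ is the direct sum of $H^1_0$ and the fields $WJ_i\varphi$. The two summands are orthogonal for the form. Hence
$$(D_i^2+m^2)^{-1}-(D^2_{\rm Dir}+m^2)^{-1}=WJ_iB_i^{-1}J_i^*W^* .\tag{2.6}$$

Fix an integer $j>2n$, and let
$$T_i(m)=\sum_\lambda\partial_m^j\log(\lambda^2+m^2),\tag{2.7}$$
where $\lambda$ runs over the eigenvalues of $D_i$. Multiply Eq. (2.6) by $2m$ and differentiate $j-1$ times. Each derivative of $W$ or $B_i^{-1}$ lowers its order, so every resulting term is trace class and may be permuted cyclically. Thus
$$T_1-T_0={\rm Tr}\,\partial_m^{j-1}\left(B_1^{-1}\partial_mB_1-B_0^{-1}\partial_mB_0\right).$$
Put $B_t=(1-t)B_0+tB_1$, which is positive and elliptic. The expression $\partial_t(B_t^{-1}\partial_mB_t)-\partial_m(B_t^{-1}\partial_tB_t)$ is a commutator. After $j-1$ derivatives it is a sum of commutators of total order less than $-d$, and these have zero trace. Therefore
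$$T_1-T_0={\rm Tr}\,\partial_m^jY,\qquad Y(m)=\int_0^1B_t^{-1}(B_1-B_0)\,dt=\log(B_0^{-1}B_1).\tag{2.8}$$

At $m=0$ these operators factorize. The operator $\Lambda^+$ annihilates the boundary values of solutions of $D^+u=0$, and $\Lambda^-\varphi$ is itself such a boundary value. By self-adjointness,
$$\Lambda^+=(1-C)\Lambda^+(1-C),\qquad\Lambda^-=C\Lambda^-C\qquad(m=0).\tag{2.9}$$
If $B_0\varphi=0$, then $\varphi$ extends to a solution of each of $D^\pm u=0$, and Eq. (2.3) gives $\varphi=0$. So $B_0(0)$ is invertible, and $C=\Lambda^-(2B_0)^{-1}$. This shows that $C$ is a classical operator which depends smoothly on the geometry. By Eq. (2.4) it has the same leading symbol as $P$.

The operator $S=(1-C)(1-P)+CP$ thus has leading symbol 1. Multiplying out with the help of Eq. (2.9) gives
$$B_1(0)=2S^*B_0(0)S,\qquad S^*S=1-(P-C)^2 .\tag{2.10}$$

## III. THE LARGE-MASS EXPANSION AND THE VALUE OF ζ(0)

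For $0<{\rm Re}\,s<j/2$, scaling gives
$$\int_0^\infty m^{j-1-2s}\,\partial_m^j\log(\lambda^2+m^2)\,dm=b_j(s)|\lambda|^{-2s},$$
where $b_j(s)=(-1)^{j-1}(j-1)!/s+O(1)$ near $s=0$. We sum over $\lambda\neq0$, continue in $s$, and add the zero modes. This shows that the coefficient of $m^{-j}$ in $T_i(m)$, as $m\to\infty$, is
$$4(-1)^{j-1}(j-1)!\,Z_i .\tag{3.1}$$

The difficulty in expanding Eq. (2.8) is that $P$ does not depend on $m$. We use a simple form of the weakly parametric calculus of Grubb and Seeley.$^{7}$ Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\langle\xi,m\rangle=(1+\rho^2)^{1/2}$. Say that a family of operators has *type* $(k,l)$ if its local symbols obey
$$|\partial_y^\beta\partial_\xi^\alpha\partial_m^pb|\le{\rm const}\,\langle\xi\rangle^{k-|\alpha|}\langle\xi,m\rangle^{l-p}\tag{3.2}$$
and have expansions $\sum_i b_i$ of the following kind. The term $b_i$ is homogeneous in $(\xi,m)$ of degree $k+l-i$ for $|\xi|\ge1$, $m\ge0$. The remainder after $I$ terms obeys Eq. (3.2) with $k-I$ in place of $k$. Types add under composition, by the usual symbol formula with constants uniform in $m$.

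The projection $P$ has type $(0,0)$. The operators $\Lambda^\pm-m$ have type $(1,0)$, because $\rho-m$ vanishes at $\xi=0$. By Eqs. (2.4) and (2.5), $B_t-m$ therefore has type $(1,0)$, with scalar leading symbol $\rho-m+t|\xi|$. In particular $B_1-B_0$ has type $(1,0)$.

Let $Q$ have symbol $(\rho+t|\xi|)^{-1}$, smoothed near $\xi=0$. It has type $(0,-1)$. The $\xi$-derivatives of this symbol have type $(0,-2)$, and those of the symbol of $B_t$ have type $(0,0)$. Hence $B_tQ=1-E$ with $E$ of type $(0,-1)$.

For large $m$ the Neumann series $Q(1+E+E^2+\cdots)$ converges on any given Sobolev space. A sufficiently late tail contributes an arbitrarily high negative power of $m$ to the trace in Eq. (2.8). Apart from such terms, $B_t^{-1}$ has type $(0,-1)$ and $Y$ has type $(1,-1)$.

Let $y_i$ be the term of degree $-i$ in the symbol of $Y$. The remainder after $y_0,\dots,y_d$ has type $(-d,-1)$, so its contribution to Eq. (2.8) is bounded by a constant times
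$$\int\langle\xi\rangle^{-d}\langle\xi,m\rangle^{-1-j}d\xi=O(m^{-1-j}\log m).$$
For $i\le d$, extend $y_i$ homogeneously to all $\xi\ne0$. Then
$$|\partial_m^jy_i|\le{\rm const}\,|\xi|^{1-i}(|\xi|+m)^{-1-j}.$$
This is integrable at $\xi=0$, and the extension changes the trace by $O(m^{-1-j})$. Each $y_i$ thus contributes a multiple of $m^{d-i-j}$, and only $y_d$ affects the coefficient of $m^{-j}$.

Along a fixed ray in $\xi$, write $y_d=|\xi|^{-d}w(m/|\xi|)$, where $w^{(p)}(s)=O(s^{-1-p})$ at infinity. Integration by parts gives
$$\int_0^\infty\partial_m^jy_d\,|\xi|^{d-1}d|\xi|=m^{-j}\int_0^\infty s^{j-1}w^{(j)}(s)\,ds=(-1)^j(j-1)!\,m^{-j}w(0).\tag{3.3}$$
Comparison with Eq. (3.1) yields
$$\Delta=-\tfrac14\,{\rm res}\,Y(0).\tag{3.4}$$

By Eq. (2.10), $Y(0)=\log2+\log[(B_0^{-1}S^*B_0)S]$ modulo smoothing operators. On operators of the form $1+(\text{order}-1)$, the functional ${\rm res}\log$ is additive and invariant under conjugation.$^{12}$ Indeed, only finitely many terms of the Campbell-Hausdorff series have order at least $-d$, and the residue vanishes on commutators. Since ${\rm res}\,1=0$, we obtain ${\rm res}\,Y(0)={\rm res}\log S^*S$. This proves (A).

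## IV. EVALUATION OF THE RESIDUE ON CURVED BACKGROUNDS

A conformal rescaling which equals 1 on $\Sigma$ changes neither $P$ nor, by conformal covariance of the Dirac equation, $C$. By (A) it leaves $\Delta$ unchanged.

The symbol of $C$ can be found from a Riccati equation, as is customary for Dirichlet-to-Neumann operators. Related symbol calculations for Dirac operators appear in Ref. 15. Let $C_r$ and $P_r$ be the projections for $M$ with the collar of width $r$ removed, and let a prime denote $\partial_r$.

A solution of $u'=-A_ru$ on that manifold obeys $C_ru=u$, and continues to obey it as $r$ increases. Differentiation gives $C'C=-(1-C)AC$. Adding the adjoint, we find $(2C-1)'=(2C-1)A(2C-1)-A$. With $F=2P_r-1$ and $U=2(C_r-P_r)$, this reads
$$F'+U'=|A|U+U|A|+UAU\tag{4.1}$$
modulo smoothing operators.

Let $u_k$ be the term of degree $-k$ in the symbol of $U$. Equation (4.1) expresses $2|\xi|u_{k+1}$ in terms of $F'$, $u_k'$, and terms in $u_1,\dots,u_k$ without $r$-derivatives. If $h_r=h_0+O(r^q)$, then $F'=O(r^{q-1})$, and by induction $u_k=O(r^{q-k})$ for $k\le q$. So at $r=0$ the operator $P-C$ has order $-q$. Its square has no residue when $2q>d$, which proves the first line of Eq. (1.6).

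The recursion also shows that the density in Eq. (1.5) is a universal polynomial in the $\sigma_i$, the curvature of $h_0$, and their tangential covariant derivatives. It has three further properties.

1. It has total weight $d$, where $\sigma_i$ has weight $i$, curvature has weight 2, and a derivative has weight 1.
2. It is at least quadratic in the $\sigma_i$, since the symbol of $U$ vanishes when they all do.
3. It does not depend on the orientation, since $(A,F,U)\to-(A,F,U)$ preserves Eq. (4.1).

By Weyl's theorem on orthogonal invariants it is a sum of metric contractions. Each of these contains an even number of tangential derivatives.

If $d$ is odd, every term must therefore contain some $\sigma_i$ with $i$ odd, and property 2 forces $i\le d-2$. This proves the last assertion of (B).

For $n=2q+1$, only contractions of $\sigma_q\sigma_q$ can occur. For $n=2q+2$, only contractions of $\sigma_q\sigma_{q+1}$ can occur, together with those of $\sigma_1^3$ when $q=1$. All their coefficients can be read off from flat tori with diagonal metrics $h_r$.

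On such a torus the symbol of $A_r$ is $\gamma\cdot p$, where $p'=Lp$ and the $\gamma$'s are Hermitian Dirac matrices. Write $p=|p|\nu$. The recursion gives $U=\gamma\cdot\delta$ for a vector $\delta$, and $(2C-1)^2=1$ gives $|\nu+\delta|=1$. Equation (4.1) becomes
$$\nu'+\delta'=2|p|\delta-|p|\,|\delta|^2(\nu+\delta).\tag{4.2}$$
In the cases at hand $4q>d$, so only the first term of Eq. (1.5) contributes. The density of $\Delta$ is
$$\frac{N}{16(2\pi)^d}\int_{|p|=1}\big[\,|\delta|^2\big]_{-d}.\tag{4.3}$$

Let $\delta_k$ be the part of $\delta$ of degree $-k$, and let $\perp$ denote projection orthogonal to $\nu$. At $r=0$, Eq. (4.2) gives
$$\delta_k=-\frac{(\sigma_k\nu)^\perp}{2(2|p|)^k}\tag{4.4}$$
for $k=q$. The same holds for $k=q+1$ when $q\ge2$, because terms nonlinear in $h_r-h_0$ then have weight at least $2q>q+1$. The average of $(\sigma\nu)^\perp\cdot(\tilde\sigma\nu)^\perp$ over unit vectors $\nu$ is $\langle\hat\sigma,\hat{\tilde\sigma}\rangle/(d+2)$. Substitution in Eq. (4.3) completes the proof of (B).

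The case $n=4$, $q=1$ is needed for (C). Here $\delta_1=\nu'/2|p|$ is orthogonal to $\nu$, and $\delta_2=\delta_1'/2|p|+\frac12|\delta_1|^2\nu$. Hence
$$\big[\,|\delta|^2\big]_{-3}=\frac1{8|p|}\left(\frac{|\nu'|^2}{|p|^2}\right)'.$$
Write $[X]=\nu\cdot X\nu$. Then $\nu'=\hat L\nu-[\hat L]\nu$ and $|p|'=[L]\,|p|$, and so
$$|p|^2\left(\frac{|\nu'|^2}{|p|^2}\right)'=2[\hat LL']-2[\hat L][L']+2[\hat L^3]-8[\hat L][\hat L^2]+6[\hat L]^3-\tfrac23H|\nu'|^2 .\tag{4.5}$$
On $S^2$ the averages of $[X]$, $[\hat L][X]$ and $[\hat L]^3$ are $\frac13{\rm tr}X$, $\frac2{15}{\rm tr}\,\hat LX$ and $\frac8{105}{\rm tr}\,\hat L^3$. The average of Eq. (4.5) is therefore
$$\tfrac25{\rm tr}\,\hat LL'+\tfrac2{35}{\rm tr}\,\hat L^3-\tfrac2{15}H|\hat L|^2 .$$
In any metric $L'=L^2+\mathcal R$, where $\mathcal R$ is the normal sectional-curvature operator, equal to 1 on the unit sphere. With $N=2$ we obtain, for every four-manifold,
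$$\Delta=\frac1{6720\pi^2}\int_\Sigma\left(24\,{\rm tr}\,\hat L^3+7H|\hat L|^2+21\,{\rm tr}\,\hat L\mathcal R\right).\tag{4.6}$$

## V. DETAILED CALCULATION FOR A PERTURBED SPHERE

Take a Euclidean Friedmann metric $a(t)^2(dt^2+d\Omega_d^2)$ which closes smoothly at $t=-\infty$. Let $M_f$ be the region $t\le f(\omega)$, where $\omega\in S^d$, and put
$$\kappa=\partial_t\log a\,|_{t=0}.$$
Thus $\kappa=1$ for a flat ball, and $\kappa=\cos\theta$ for a cap of angular radius $\theta$. Norms on $S^d$ refer to the measure of total mass one.

Now let $A$ be the Dirac operator of the unit sphere. By conformal covariance, the solutions of $D^+u=0$ are built from the fields $e^{tA}u$ with $u$ in the positive eigenspaces. So $C=P$ when $f=0$.

Replace $f$ by $\epsilon f$, and let a dot denote $d/d\epsilon$ at zero. The boundary value of $e^{tA}u$ changes at first order by $fAu$, together with the spin rotation which tilts the frame onto the new boundary. This rotation acts on $\psi^\pm$ as $1\pm\frac\epsilon2[A,f]$. Its sign is the one for which the boundary term in Eq. (2.3), evaluated on two solutions, is independent of $\epsilon$. Hence
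$$\dot CP=\tfrac12(1-P)(fA+Af)P .$$
To first order the induced metric changes by the conformal factor $e^{2\epsilon\kappa f}$, so that $\dot A=-\frac\kappa2(fA+Af)$.

Let $\Pi_\mu$ be the eigenprojections of $A$, and take $\mu,\mu'>0$. Ordinary perturbation theory gives $\Pi_{-\mu'}\dot P\,\Pi_\mu=\Pi_{-\mu'}\dot A\,\Pi_\mu/(\mu+\mu')$. Therefore $\dot C-\dot P=K+K^*$, where $K=(1-P)KP$ has the blocks
$$\Pi_{-\mu'}K\,\Pi_\mu=\frac{\mu-\mu'}2\left(1+\frac\kappa{\mu+\mu'}\right)\Pi_{-\mu'}f\,\Pi_\mu .\tag{5.1}$$
By (A),
$$\Delta(M_{\epsilon f})=\tfrac12\epsilon^2\,{\rm res}\,K^*K+O(\epsilon^3).\tag{5.2}$$
This is a rotation-invariant quadratic form in $f$, so we may take $f$ to be a real spherical harmonic of degree $l$. The residue equals the residue at $s=0$ of ${\rm Tr}\,K^*K|A|^{-s}$.$^{12}$ It is thus the coefficient of $1/\mu$ in the large-$\mu$ expansion of $\sum_{\mu'}\|\Pi_{-\mu'}K\,\Pi_\mu\|^2_{\rm HS}$.

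To compute these Hilbert-Schmidt norms, trivialize the spinors by those of flat space. Then $A=\Gamma+d/2$, where
$$\Gamma=-\sum_{a<b}\gamma_a\gamma_b(\omega_a\partial_b-\omega_b\partial_a).$$
On harmonics of degree $k$, the operator $\Gamma$ has eigenvalues $k$ and $-(k+d-1)$. Put $\alpha=(d-1)/2$. The projection onto such harmonics has the Gegenbauer kernel $\Phi_k(z)=\frac{k+\alpha}\alpha C_k^\alpha(z)$, where $z=\omega\cdot\omega'$. For $\mu=k+d/2$ and $\mu'=k'-1+d/2$ we have
$$\Pi_\mu=\frac{(\Gamma+k+d-1)\Phi_k}{2(k+\alpha)},\qquad\Pi_{-\mu'}=\frac{(k'-\Gamma)\Phi_{k'}}{2(k'+\alpha)} .$$
The kernel of $\Gamma\Phi_k$ is $-\Phi_k'(z)$ times the Clifford bivector $\omega\wedge\omega'$. This bivector is traceless and has square $z^2-1$. Hence
$${\rm tr}\,\Pi_\mu(\omega,\omega')\Pi_{-\mu'}(\omega',\omega)=N\,\frac{(k+d-1)k'\,\Phi_k\Phi_{k'}-(1-z^2)\Phi_k'\Phi_{k'}'}{4(k+\alpha)(k'+\alpha)} .$$

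The last term of the numerator is $\nabla\Phi_k\cdot\nabla\Phi_{k'}$. When integrated against $f$, it may be replaced by $\frac12(e_k+e_{k'}-e_l)\Phi_k\Phi_{k'}$, where $e_k=k(k+d-1)$. It follows that
$$\|\Pi_{-\mu'}f\,\Pi_\mu\|^2_{\rm HS}=\frac{N(l-k+k')(l+k-k'+2\alpha)}{8\alpha^2}\iint C_k^\alpha C_{k'}^\alpha\,f(\omega)f(\omega').\tag{5.3}$$

Put $s=(k+k'+l)/2$ and $a_p=(\alpha)_p/p!$. Dougall's formula$^{16}$ states that the coefficient of $C_l^\alpha$ in $C_k^\alpha C_{k'}^\alpha$ is
$$(l+\alpha)\,a_{s-l}\,a_{s-k}\,a_{s-k'}\frac{(2\alpha)_s\,l!}{(\alpha)_{s+1}(2\alpha)_l}$$
when $s-l$, $s-k$, $s-k'$ are non-negative integers, and is zero otherwise. Also $\iint C_l^\alpha f(\omega)f(\omega')=\alpha\|f\|^2/(l+\alpha)$.

Define $i=s-k-1$, $i'=s-k'$ and $x=(\mu+\mu')/2$. Then $i+i'=l-1$ and $\mu-\mu'=i'-i$, and Eq. (5.3) vanishes unless $i,i'\ge0$. It factorizes as
$$\|\Pi_{-\mu'}f\,\Pi_\mu\|^2_{\rm HS}=\frac{N(d-1)\,l!}{4(l+d-2)!}\,w_iw_{i'}\,G(x)\,\|f\|^2,\qquad w_i=\frac{(\alpha+1)_i}{i!},\tag{5.4}$$
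where
$$G(x)=\frac{V_{l+d-2}(x)}{V_{l+1}(x)},\qquad V_p(x)=\prod_{b=0}^{p-1}\left(x-\frac{p-1}2+b\right).\tag{5.5}$$

For fixed $i$, the variables $x$ and $\mu$ differ by a constant. A rational function therefore has the same coefficient of $1/x$ as of $1/\mu$ at infinity. The generating function $\sum w_iz^i=(1-z)^{-\alpha-1}$ gives
$$\sum_{i+i'=l-1}(i'-i)^2w_iw_{i'}=[z^{l-1}]\,\frac{(d+1)z}{(1-z)^{d+3}}=(d+1)\binom{l+d}{d+2}.$$
For a general $f=\sum f_l$, Eqs. (5.1), (5.2) and (5.4) now yield
$$\Delta(M_{\epsilon f})=\epsilon^2\,\frac{N(d-1)}{32(d+2)\,d!}\sum_{l\ge2}(l-1)\,l\,(l+d-1)(l+d)\,R_l\,\|f_l\|^2+O(\epsilon^3).\tag{5.6}$$
Here $R_l$ is the coefficient of $1/x$ in $G(x)(1+\kappa/2x)^2$. If $G=\sum g_px^p$ at infinity, then
$$R_l=g_{-1}+\kappa g_0+\tfrac14\kappa^2g_1 .\tag{5.7}$$

## VI. RIGIDITY OF THE BALL

For even $n$, the function $G$ is the even polynomial $\prod_{b=1}^{n/2-2}[x^2-(b+l/2)^2]$. Hence
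$$R_l=(-1)^{n/2}\,\kappa\prod_{b=1}^{n/2-2}(b+l/2)^2 .\tag{6.1}$$

For odd $n$, the function $G$ is odd, so $g_0=0$. The coefficient $g_{-1}$ is the sum of the residues of $G$. This is the $l$th central difference of $V_{l+d-2}$ at zero, divided by $l!$. Since the central difference of $V_p$ is $pV_{p-1}$,
$$g_{-1}=\binom{l+d-2}lV_{d-2}(0)=(-1)^{d/2-1}v_d,\qquad v_d=\binom{l+d-2}l\left[\left(\tfrac12\right)_{d/2-1}\right]^2 .$$
Write $g_1=-\eta_d\,g_{-1}$, so that $\eta_2=0$. Raising $d$ by 2 multiplies $G$ by $x^2-\frac14(l+d-1)^2$, and multiplies $v_d$ by $(l+d)(l+d-1)(d-1)/4d$. It follows that
$$\eta_{d+2}=\frac d{(d-1)(l+d)}\left[\frac4{l+d-1}+(l+d-1)\eta_d\right].\tag{6.2}$$
Suppose that $0\le\eta_d\le4(d-2)/[l(l+d-2)]$, as holds for $d=2$. The bracket in Eq. (6.2) is then at most
$$\frac4l\left[\frac l{l+d-2}+(d-2)+\frac{d-2}{l+d-2}\right]=\frac{4(d-1)}l ,$$
and the same bound follows for $d+2$. Thus
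$$R_l=(-1)^{(n+1)/2}\,v_d\left(1-\tfrac14\kappa^2\eta_d\right),\qquad0\le\eta_d<4/l .\tag{6.3}$$

Assume $|\kappa|\le1$, with $\kappa\ne0$ if $n$ is even. By Eqs. (6.1) and (6.3), the $R_l$ with $l\ge2$ all have the same sign and are bounded away from zero. The quadratic form $\mathcal Q(f)$ in Eq. (5.6) therefore satisfies $|\mathcal Q(f)|\ge c\|f\|^2$ whenever $f_0=f_1=0$. The constant $c>0$ is locally uniform in $\kappa$.

In $\mathbb R^n$ or $S^n$, the harmonics with $l=0,1$ are exactly the infinitesimal changes of radius and centre. By the implicit function theorem, a domain $C^k$-close to the given ball is of the form $M_f$ relative to a nearby ball, with $f$ small in $C^k$ and $f_0=f_1=0$.

By Sec. IV, $\Delta(M_f)$ is the integral of a smooth function of the derivatives of $f$ up to some order $J$ depending only on $n$. So $\Delta(M_f)=\mathcal Q(f)+O(\|f\|_{C^J}^3)$. Take $k=4(J+d)$. Sobolev embedding and interpolation give
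$$\|f\|_{C^J}\le{\rm const}\,\|f\|^{3/4}\|f\|_{C^k}^{1/4},$$
so the remainder is at most ${\rm const}\,\|f\|^2\|f\|_{C^k}$. For small $\|f\|_{C^k}$ we conclude that $|\Delta(M_f)|\ge\frac12c\|f\|^2$, and that $\Delta$ has the sign of the $R_l$. This proves the first part of (C).

For the second part, $\mathcal R$ is a multiple of the identity in a space of constant curvature, so the last term of Eq. (4.6) vanishes. Let the eigenvalues of $\hat L$ be $-b,\,b_1,\,b_2$, with $-b$ the smallest. Then $b_1+b_2=b$, and $|\hat L|^2=2b^2-2b_1b_2\ge6b_1b_2$. Convexity gives $0\le b\le H/3$. Therefore
$${\rm tr}\,\hat L^3=-3bb_1b_2\ge-\tfrac12b|\hat L|^2\ge-\tfrac16H|\hat L|^2 .$$
The integrand in Eq. (4.6) is thus at least $3H|\hat L|^2$, which is Eq. (1.7).

If $\Delta=0$, then $H|\hat L|^2=0$ everywhere. At a point of a convex boundary, $H=0$ implies $L=0$. Hence $\hat L\equiv0$, and $\Sigma$ is a geodesic sphere.

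## VII. COMMENTS

The equality found in Ref. 1 now has a simple explanation. The two spectra differ, but Eq. (3.4) shows that the difference of the $\zeta(0)$ values depends only on the massless classical problem. On a ball, the classical boundary data are exactly the positive modes, so $P=C$.

Symmetry is not needed for the equality. In four dimensions, Eq. (4.6) gives it for every totally umbilic boundary. In every even dimension it holds for Einstein metrics with totally geodesic boundary, such as real tunnelling geometries, because the Einstein equations then make the Taylor series of $h_r$ even. In flat space, however, (C) shows that the ball is exceptional.

Convexity cannot simply be dropped from (C). In $\mathbb R^4$ the integrand of Eq. (4.6) is odd in $L$ and the integral is scale-invariant. Hence $\Delta=0$ for the region between two homothetic ellipsoids.

The calculations of Secs. IV and V are independent consequences of (A), and they agree where they overlap. For $n=4$, both Eq. (4.6) and Eq. (5.6) give the second-order term
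$$\frac{\epsilon^2\kappa}{240}\sum_l(l-1)\,l\,(l+2)(l+3)\,\|f_l\|^2 .$$
For $n=3$, both are consistent with $\Delta=(256\pi)^{-1}\int_\Sigma|\hat L|^2$. The same value results if one formally continues the spectral coefficient $a_3$ of Ref. 9 to dimension three and subtracts the local coefficient of Ref. 17. The alternation of signs with dimension in (C) resembles that found by Møller and Ørsted$^{18}$ for spectral invariants of closed spheres.

Two questions remain open here. We have not determined whether the ball is the only convex domain with $\Delta=0$ when $n\ge5$. Nor have we treated the spin-3/2 amplitude with its gauge and ghost modes.

## REFERENCES

1. P. D. D'Eath and G. Esposito, Phys. Rev. D **44**, 1713 (1991), gr-qc/9507005.
2. P. D. D'Eath and G. Esposito, Phys. Rev. D **43**, 3234 (1991).
3. M. F. Atiyah, V. K. Patodi and I. M. Singer, Math. Proc. Camb. Phil. Soc. **77**, 43 (1975).
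4. A. Yu. Kamenshchik and I. V. Mishakov, Phys. Rev. D **47**, 1380 (1993).
5. J. S. Dowker, J. S. Apps, K. Kirsten and M. Bordag, Class. Quantum Grav. **13**, 2911 (1996), hep-th/9511060.
6. J. S. Dowker, *Spin on the 4-ball*, hep-th/9508082.
7. G. Grubb and R. T. Seeley, Invent. Math. **121**, 481 (1995); J. Geom. Anal. **6**, 31 (1996).
8. G. Grubb, Commun. Math. Phys. **240**, 243 (2003), math/0302286.
9. J. S. Dowker, P. B. Gilkey and K. Kirsten, hep-th/0004020; P. B. Gilkey and K. Kirsten, math-ph/0007015.
10. C. Bär, P. Gauduchon and A. Moroianu, Math. Z. **249**, 545 (2005).
11. C. Bär and W. Ballmann, Surveys in Differential Geometry **17**, 1 (2012).
12. S. Scott, *The residue determinant*, math/0406268, and the work of Guillemin, Wodzicki and Okikiolu cited there.
13. R. Forman, Invent. Math. **88**, 447 (1987); D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. **107**, 34 (1992); S. Scott, J. Funct. Anal. **192**, 112 (2002).
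14. K. Kirsten and Y. Lee, arXiv:1912.11433.
15. L. Bandara, M. Goffeng and H. Saratchandran, arXiv:2104.01919; C. Valero, arXiv:2610.03116.
16. *NIST Digital Library of Mathematical Functions*, Eq. 18.18.22.
17. T. P. Branson and P. B. Gilkey, Commun. Partial Diff. Eq. **15**, 245 (1990).
18. N. M. Møller, arXiv:0705.3857; N. M. Møller and B. Ørsted, arXiv:0902.4067.
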